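\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\Z{{\mathbf{Z}}}
\def\bC{{\mathbf{\overline{C}}}}
\title{A short proof of Eremenko's theorem\\
on meromorphic functions with three singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Eremenko showed that $\sqrt3/(2\pi)$ is the least possible value of
$$\liminf_{r\to\infty}\frac{T(r,f)}{\log^2r}$$
for a transcendental meromorphic function with three singular values.
We derive the lower bound from one application of the covering homotopy
theorem and the Cauchy--Schwarz inequality on the circles $|z|=r$.
\end{abstract}

Throughout, $f$ denotes a transcendental meromorphic function in $\C$, and
$T(r,f)$ is its Nevanlinna characteristic. The critical and the asymptotic
values of $f$ are together called its {\em singular values}.
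We shall use the classical fact \cite[XI]{Nev} that if a finite set $S$
contains all of them, then
\begin{equation}\label{cover}
f:\C\setminus f^{-1}(S)\to\bC\setminus S
\end{equation}
is an unramified covering.

A function with few singular values cannot grow very slowly.
By results of Langley \cite{L1,L2,L3}, the lower limit of $T(r,f)/\log^2r$
is positive when there are finitely many singular values, can be arbitrarily
small when there are four, and exceeds a positive absolute constant when there
are three. The best constant was determined by Eremenko \cite{E}.
\vspace{.1in}

\noindent
{\bf Theorem} (Eremenko) {\em If $f$ has at most three singular values, then
\begin{equation}\label{main}
\liminf_{r\to\infty}\frac{T(r,f)}{\log^2r}\geq\frac{\sqrt3}{2\pi}.
\end{equation}
For a certain transcendental meromorphic function $f_0$ with exactly three
singular values, the ratio $T(r,f_0)/\log^2r$ tends to $\sqrt3/(2\pi)$.}
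\vspace{.1in}

The proof in \cite{E}, which incorporates a simplification due to Bonk,
is the only earlier one I know. It first sets aside the functions with
asymptotic values, by a growth estimate for harmonic functions.
The plane is then triangulated by the preimages of two half-planes,
and the triangles are made equilateral. Finally, a shortest non-contractible
curve in a triangulated ring is studied, separately according to whether
it meets a vertex.

The proof below needs no triangulation of the domain of $f$, no shortest curve,
and no special treatment of asymptotic values. If the image of a circle
$|z|=r$ is too short, we shrink it by an explicit homothety, lift this
deformation by (\ref{cover}), and compare three winding numbers.

The flat metric, the reduction to a length estimate, the idea of unfolding
a curve into the equilateral tiling, and the function $f_0$ all come from
\cite{E}. In systolic geometry the same metric is called the Calabi--Croke
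sphere, and its short loops have been studied through its covering by the
equilateral torus \cite{Bal,Sab,JS}. In the terminology of \cite{JS},
the first half of our Lemma bounds the marked homotopy systole of this
sphere from below by $\sqrt3$; no novelty is claimed for that value.
\vspace{.1in}

\noindent
{\bf Remarks}
\vspace{.1in}

1. We recall the standard passage from length to growth.
Let $\rho(w)|dw|$, $\rho\geq0$, be a conformal metric on $\bC$ of total area
$\sigma>0$. Assume that the density of its area with respect to the
spherical area is in $L^p$ for some $p>1$. Put
$$L(r)=\int_{|z|=r}\rho(f)|f'|\,|dz|,\qquad
A(r)=\iint_{|z|\leq r}\rho(f)^2|f'|^2\,dx\,dy.$$
Let $\chi$ be the chordal distance and $N(r,a)$ the integrated counting
function of the $a$-points. The First Fundamental Theorem, in the form of
Ahlfors and Shimizu \cite[VI]{Nev}, says that
$$N(r,a)+\frac1{2\pi}\int_0^{2\pi}
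\log\frac{\chi(f(0),a)}{\chi(f(re^{i\theta}),a)}\,d\theta,\qquad a\neq f(0),$$
is independent of $a$ and equals $T(r,f)+O(1)$. Integrate this in $a$ against
the $\rho$-area. By H\"older's inequality the integral of $\log\chi(w,a)$
is a bounded function of $w$, so
\begin{equation}\label{T}
T(r,f)=\frac1\sigma\int_0^r\frac{A(t)}{t}\,dt+O(1).
\end{equation}
The Cauchy--Schwarz inequality gives $L(t)^2\leq2\pi tA'(t)$ almost everywhere.
Integrating twice, we see that {\em if $L(r)\geq\ell$ for almost all large $r$,
then}
\begin{equation}\label{la}
\liminf_{r\to\infty}\frac{T(r,f)}{\log^2r}\geq\frac{\ell^2}{4\pi\sigma}.
\end{equation}

2. {\em Inequality $(\ref{main})$ remains true if we assume only that $f$ has
at most three critical values.} In \cite{E} this is deduced from the Theorem
with the help of theorems of Bergweiler--Eremenko \cite{BE} and
Hinchliffe \cite{H}. Here is an elementary deduction, which is not needed for
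the Theorem itself. It suffices to show that if such an $f$ has an asymptotic
value, which we may take to be $\infty$, then $T(r,f)/\log^2r\to\infty$.

First, $\min_{|z|=r}|f|$ is bounded as $r\to\infty$. Otherwise, for every $R$,
each component $V$ of $\{|f|<R\}$ is bounded, and so is mapped properly onto
$\{|w|<R\}$. Let $R_0>0$ exceed the moduli of the finite critical values, and put
$X=\{|f|\leq R_0\}$. For $R>R_0$, lifting the radial segments of
$\{R_0\leq|w|<R\}$ retracts $V$ onto $V\cap X$, which is therefore connected.
Any two points of $X$ can be joined by a path avoiding the poles, so they lie in
the same $V$ when $R$ is large. Thus $X$ is connected, hence bounded,
contrary to the Casorati--Weierstrass theorem.

So there is $R>0$ such that, for each $M>0$, the image of every sufficiently
large circle $|z|=r$ crosses the ring $R<|w|<Re^M$. Take $\rho=1/|w|$ in this
ring and $\rho=0$ elsewhere. Then (\ref{la}) applies with $\ell=M$ and
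$\sigma=2\pi M$, and its right-hand side $M/(8\pi^2)$ is arbitrarily large.
\vspace{.1in}

{\em Proof of the Theorem}.
\vspace{.1in}

A fractional-linear transformation of $f$ changes $T(r,f)$ by $O(1)$, so we may
assume that the singular values lie in $S=\{0,1,\infty\}$. The set
$E=f^{-1}(S)$ is closed and discrete, and it is unbounded by Picard's theorem.

Let $\omega=e^{2\pi i/3}$. The lattice $\Lambda=\Z+\omega\Z$ is the set of
vertices of a tiling of the plane by equilateral triangles of side $1$.
Map the triangle with vertices $0,1,1+\omega$ conformally onto the upper
half-plane, so that these vertices go to $0,1,\infty$. Repeated reflection
produces the classical elliptic function $g$ of Schwarz
\cite[Ch.~6, \S2]{Ahl}. It maps the edges of the tiling into
$\R\cup\{\infty\}$, its set of critical points is $\Lambda=g^{-1}(S)$, and
$$g:\C\setminus\Lambda\to\bC\setminus S$$
is a regular covering. The group $\Gamma$ of this covering is generated by the
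rotations through $2\pi/3$ about $0,1$ and $1+\omega$. Every element of $\Gamma$
thus has the form $u\mapsto\omega^ku+(1-\omega)b$ with $b\in\Lambda$.
So it is the identity, or a translation by at least $|1-\omega|=\sqrt3$,
or a rotation through $\pm2\pi/3$ about a point of $\Lambda$
(namely $b$ or $-\omega b$).

We give the sphere the metric in which this covering is a local isometry:
$$\rho(w)=|(g^{-1})'(w)|=\mathrm{const}\cdot|w(w-1)|^{-2/3}.$$
Its area is that of two triangles, $\sigma=\sqrt3/2$, and Remark 1 applies with
any $p\in(1,3/2)$.
\vspace{.1in}

\noindent
{\bf Lemma} {\em If the circle $|z|=r$ avoids $E$ and surrounds two distinct
points $z_1,z_2\in E$, then $L(r)\geq\sqrt3$.}
\vspace{.1in}

{\em Proof}. Suppose that $L(r)<\sqrt3$. Choose a continuous
$u:\R\to\C\setminus\Lambda$ with $g(u(\theta))=f(re^{i\theta})$.
By uniqueness of lifts, there is $\tau\in\Gamma$ such that
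$u(\theta+2\pi)=\tau(u(\theta))$ for all $\theta$. The Euclidean length of $u$
on $[\theta,\theta+2\pi]$ is $L(r)$, so
\begin{equation}\label{move}
|\tau(u(\theta))-u(\theta)|<\sqrt3\quad\mbox{for all }\theta.
\end{equation}
We claim that $\tau$ has a fixed point $v$ for which all the curves
$$u_s=v+s(u-v),\qquad 0<s\leq1,$$
avoid $\Lambda$. By (\ref{move}), $\tau$ is a rotation or the identity.
If it is a rotation, let $v\in\Lambda$ be its center. The left-hand side of
(\ref{move}) is then $\sqrt3\,|u(\theta)-v|$, so $0<|u_s-v|<1$, and $u_s$
avoids $\Lambda$. If $\tau$ is the identity, then $u$ is a closed curve of length
less than $2$. Its convex hull has diameter less than $1$, and so contains
at most one point of $\Lambda$. Let $v$ be this point, or any point of the hull
if there is none. The claim follows.

As $\tau$ is affine and fixes $v$, we have
$u_s(\theta+2\pi)=\tau(u_s(\theta))$. Hence the $g\circ u_s$ are closed curves
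in $\bC\setminus S$, and they tend uniformly to $a=g(v)$ as $s\to0$.
Lifting this homotopy by the covering (\ref{cover}), we deform the circle
$\gamma_1(\theta)=re^{i\theta}$ through closed curves $\gamma_s$ in
$\C\setminus E$ with $f\circ\gamma_s=g\circ u_s$. Fix $z_3\in E$ with $|z_3|>r$.
Like the circle, each $\gamma_s$ has winding numbers $1,1,0$ about
$z_1,z_2,z_3$.

Since the $a$-points of $f$ are isolated, there is a Jordan curve $K$
which avoids them and has $z_1,z_3$ inside and $z_2$ outside.
The compact set $f(K)$ omits $a$, so $\gamma_s$ does not meet $K$ when $s$ is
small. If $\gamma_s$ lies inside $K$, its winding number about $z_2$ is $0$.
If it lies outside, its winding numbers about $z_1$ and $z_3$ are equal.
Both are impossible.
\hfill$\Box$
\vspace{.1in}

The Lemma applies to all large $r$ outside a countable set. So (\ref{la}) holds
with $\ell=\sqrt3$ and $\sigma=\sqrt3/2$, and this is (\ref{main}).
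It remains to exhibit $f_0$.
\vspace{.1in}

\noindent
{\bf Example}
\vspace{.1in}

We use the function of \cite{E}, in a different normalization, and verify its
properties. In the closed upper half-plane put
$$\phi(z)=\frac{\sqrt3}{2\pi}\int_0^z\zeta^{-2/3}(1+\zeta)^{-1/3}\,d\zeta,
\qquad f_0=g\circ\phi,$$
with the principal branches of the powers. The function $\phi$ maps
$[0,\infty)$ onto itself. It maps $[-1,0]$ onto the edge $[0,1+\omega]$, because
$\int_0^1t^{-2/3}(1-t)^{-1/3}dt=2\pi/\sqrt3$. On $(-\infty,-1)$ its derivative
is real, so this ray goes into the horizontal line through $1+\omega$.
Thus $\phi(\R)$ lies in the edges of the tiling, and
$f_0(\R)\subset\R\cup\{\infty\}$. By reflection, $f_0$ is meromorphic in $\C$.
The identity $f_0=g\circ\phi$ persists when $\phi$ is continued analytically
in $\C\setminus\{0,-1\}$.

Since $\phi'\neq0$ there, and $f_0(0)=0$, $f_0(-1)=\infty$, all critical values
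of $f_0$ lie in $S$. Each of $1,\infty,0$ is a critical value, taken at the
positive point where $\phi=1,2,3$, respectively. Near infinity,
\begin{equation}\label{as}
\phi'(z)=\frac{\sqrt3}{2\pi z}+O(|z|^{-2}),
\end{equation}
so $\mathrm{Re}\,\phi\to+\infty$ along every curve tending to $\infty$ in
$|z|>2$. An asymptotic value of $f_0$ would therefore be one of $g$, and a
non-constant elliptic function has none. So the set of singular values of
$f_0$ is exactly $S$.

Finally, $\rho(f_0)|f_0'|=|\phi'|$, and (\ref{as}) gives
$A(r)=\frac{3}{2\pi}\log r+O(1)$. Formula (\ref{T}), which holds for every
non-constant meromorphic function, yields
$$T(r,f_0)=\frac{\sqrt3}{2\pi}\log^2r+O(\log r).$$
In particular $f_0$ is transcendental, and the Theorem is proved.
\hfill$\Box$

\begin{thebibliography}{11}
\bibitem{Ahl} L. Ahlfors, {\em Complex analysis,} 3rd ed.,
McGraw-Hill, NY, 1979.
\bibitem{Bal} F. Balacheff, A local optimal diastolic inequality on the
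two-sphere, arXiv:0811.0330.
\bibitem{BE} W. Bergweiler and A. Eremenko, On the singularities of the
inverse to a meromorphic function of finite order,
{\em Rev. Mat. Iberoamericana,} 11 (1995) 355--373.
\bibitem{E} A. Eremenko, Transcendental meromorphic functions with three
singular values, {\em Illinois J. Math.,} 48 (2004) 701--709;
arXiv:math/0309025.
\bibitem{H} J.D. Hinchliffe, The Bergweiler--Eremenko theorem for finite lower
order, {\em Results Math.,} 43 (2003) 121--128.
\bibitem{JS} A. Jabbour and S. Sabourau, Sharp upper bounds on the length of
the shortest closed geodesic on complete punctured spheres of finite area,
arXiv:2009.10144.
\bibitem{L1} J.K. Langley, On the multiple points of certain meromorphic
functions, {\em Proc. Amer. Math. Soc.,} 123 (1995) 1787--1795.
\bibitem{L2} J.K. Langley, On differential polynomials, fixpoints and critical
values of meromorphic functions, {\em Results Math.,} 35 (1999) 284--309.
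\bibitem{L3} J.K. Langley, Critical values of slowly growing meromorphic
functions, {\em Comput. Methods Funct. Theory,} 2 (2002).
\bibitem{Nev} R. Nevanlinna, {\em Eindeutige analytische Funktionen,}
Springer, Berlin, 1953.
\bibitem{Sab} S. Sabourau, Local extremality of the Calabi--Croke sphere for
the length of the shortest closed geodesic, arXiv:0907.2223.
\end{thebibliography}
\end{document}
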